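\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{High-dimensional $\omega$-limit sets of almost periodically forced parabolic equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the $\omega$-limit sets of the skew-product semiflow generated by
\[
u_t=u_{xx}+f(t,x,u),\quad t>0,\ x\in S^1=\RR/2\pi\ZZ,
\]
can be when $f$ is almost periodic in $t$. If $f$ is periodic in $t$, every $\omega$-limit set embeds into a periodically forced planar flow. We show that this has no almost periodic analogue in any fixed dimension, not even over a residual subset of the hull $H(f)$.

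More precisely, for $N\ge1$ and $\Lambda>N^2$ we construct a smooth limit periodic $f$ with $f_u\le\Lambda$ and a recurrent solution whose $\omega$-limit set has, over \emph{every} point of $H(f)$, a fibre of positive $(2N+1)$-dimensional measure that cannot be embedded into $\RR^{2N}$. This set is the support of an ergodic measure. The dimension is optimal: if $f_u\le\Lambda<(N+1)^2$, every compact invariant set embeds into $\RR^{2N+1}\times H(f)$. Both results hold for the Neumann problem, with $N+1$ in place of $2N+1$.
\end{abstract}

\section{Introduction}

This paper is about bounded solutions of the scalar parabolic equation
\begin{equation}\label{eq1}
u_t=u_{xx}+f(t,x,u,u_x),\quad t>0,\ x\in S^1=\RR/2\pi\ZZ,
\end{equation}
in which $f$ is smooth and, together with its derivatives, uniformly almost periodic in $t$.

The number of zeros of the difference of two solutions cannot increase in time \cite{Angenent,Matano}. When $f$ is autonomous or periodic, this confines the asymptotic behavior of each solution to two dimensions, although the global attractor may have any finite dimension. A central aim of the almost periodic theory has been to find out how much of this reduction remains.

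To formulate the question, let $H(f)$ be the closure of the time translates $f\cdot\tau=f(\cdot+\tau,\cdot,\cdot,\cdot)$ in the compact open topology. Let $X\hookrightarrow C^1(S^1)$ be a fractional power space of $-\partial_x^2$ in $L^2(S^1)$. For $g\in H(f)$ and $u\in X$, denote by $\varphi(t,\cdot;u,g)$ the solution with initial value $u$ of \eqref{eq1} with $f$ replaced by $g$. Then
\begin{equation}\label{skew}
\Pi^t(u,g)=(\varphi(t,\cdot;u,g),g\cdot t)
\end{equation}
is a local skew-product semiflow on $X\times H(f)$, and each bounded forward orbit has a compact invariant $\omega$-limit set $\omega(u,g)$ (see \cite{Henry}). For $K\subset X\times H(f)$ we call $K_g=\{u:(u,g)\in K\}$ the \emph{fibre} of $K$ over $g$.

In the autonomous case, Fiedler and Mallet-Paret \cite{FM} proved a Poincar\'e--Bendixson theorem, and in particular that $\omega$-limit sets are planar. Tere\v s\v c\'ak \cite{Te} treated periodic $f$: every $\omega$-limit set embeds into $\RR^2\times H(f)$. Two dimensions are needed, by Sandstede and Fiedler \cite{SF}. Supports of invariant measures are planar too, by the ergodic Poincar\'e--Bendixson theorem of Slijep\v cevi\'c \cite{Sl}; see \cite{CZZ} for recent results on the Birkhoff center. Under separated boundary conditions, bounded solutions of periodic equations even converge to periodic solutions \cite{CM,BPS}.

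For almost periodic equations with separated boundary conditions, Shen and Yi \cite{SY1,SY2} showed that an $\omega$-limit set contains at most two minimal sets, and that these have one-point fibres over a residual subset of $H(f)$. On the circle, Shen, Wang and Zhou \cite{SWZ2} considered $f=f(t,u,u_x)$. They described the $\omega$-limit sets with low-dimensional center space and gave an example that cannot be embedded into a forced circle flow. In \cite{SWZ3} they proved, without spectral assumptions, that minimal sets embed residually into forced circle flows, and that an $\omega$-limit set contains at most two of them up to translation. For $x$-dependent $f$ they obtained a partial extension of Tere\v s\v c\'ak's theorem \cite{SWZ1}: stable minimal sets embed residually into $\RR^2\times H(f)$, and $\omega$-limit sets of uniformly stable solutions embed into it. The general case was left open; see \cite[Section 1.2, Remark 7]{SWZ3}.

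The example in \cite{SWZ2} lies in a plane and has one-point fibres over a residual set. So all these results are consistent with a planar theorem that holds at least generically in the hull, and they lead to the following problem.
\begin{itemize}
\item[{\bf (P)}] {\it Does every $\omega$-limit set of \eqref{skew} embed, at least residually, into $\RR^2\times H(f)$? If not, how large can its fibres be?}
\end{itemize}
The answer to the first question is negative, already for $f=f(t,x,u)$, and for this class we answer the second one sharply. Let $N\ge1$.
\begin{itemize}
\item[(i)] (see Theorem \ref{thm-main}) {\it For each $\Lambda>N^2$ there are a smooth limit periodic $f$ with $f_u\le\Lambda$ and an $\omega$-limit set, every fibre of which has positive $(2N+1)$-dimensional measure and admits no continuous injection into $\RR^{2N}$. This set is the support of an ergodic measure.}
\item[(ii)] (see Theorem \ref{thm-upper}) {\it If $f_u\le\Lambda<(N+1)^2$, every compact invariant set embeds into $\RR^{2N+1}\times H(f)$.}
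\item[(iii)] (see Theorem \ref{thm-neumann}) {\it Both statements hold for the Neumann problem on $(0,\pi)$, with $N+1$ in place of $2N+1$. In the example the only minimal sets in the $\omega$-limit set are two constant equilibria.}
\end{itemize}
Thus the limit set of one solution can require as many coordinates as the whole global attractor, and it can do so over every point of the hull. By (iii), this cannot be detected from the minimal sets. The main result is (i). Statement (ii) is a nonautonomous version of the graph theorems for attractors in \cite{Br,MN}, and it is included to show that (i) is optimal.

The difficulty in (i) is to make \emph{all} fibres large. For this, a ball of solutions has to be emitted at bounded time intervals by a source that is unstable in $2N+1$ directions. An $\omega$-limit set cannot properly contain a repeller, so the source must lose its instability for longer and longer stretches of time. We bridge each such stretch by a relay. A copy of the source, split off beforehand, goes on emitting, while the original regains its instability elsewhere and then takes over again. The copy has shorter stretches of the same kind, and so on. All the solutions involved are trigonometric polynomials that only meet regions where $f$ is affine in $u$, so they can be followed explicitly.

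Successive periodic approximation goes back to Millionshchikov (see \cite{Johnson}) and to Anosov and Katok \cite{AK}, and our bookkeeping is an affine form of covering relations \cite{ZG}. The idea of letting each level of a hierarchy reproduce the one below is borrowed from G\'acs \cite{Gacs}. The relay appears to be new.

Section 2 contains definitions and a lemma on sign changes. Section 3 introduces the explicit solutions that we use. In Section 4 we construct the periodic approximations. The main theorems are stated and proved in Section 5.

\section{Preliminaries}

From now on $f=f(t,x,y)$ does not depend on $u_x$, so the equation is
\begin{equation}\label{eq2}
u_t=u_{xx}+f(t,x,u),\quad x\in S^1.
\end{equation}
We denote by $E_N$ the space of real trigonometric polynomials of degree at most $N$, and by $E_N^e$ its subspace of even functions.

\subsection{Limit periodic functions and embeddings}

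A smooth function $f$ is \emph{limit periodic} if it is the limit, uniformly and with all derivatives, of smooth functions that are periodic in $t$. Such a function is uniformly almost periodic.

A compact invariant set $K$ \emph{embeds} into $\RR^m\times H(f)$ if there is a continuous injection of the form $(u,g)\mapsto(h(u,g),g)$ from $K$ into that space. It embeds \emph{residually} if this holds for the part of $K$ over some residual invariant subset of $H(f)$. In either case some fibre of $K$ admits a continuous injection into $\RR^m$.

\subsection{Sign changes of bounded solutions}

Recall the Sturm--Hurwitz theorem: a nonzero continuous function on $S^1$ that is orthogonal to $E_N$ takes values of alternating sign at some $2N+2$ cyclically ordered points. The next proof combines it with the classical argument on nodal domains (cf.\ \cite{Matano}).

\begin{lemma}\label{nodal}
Let $w$ be a bounded classical solution of $w_t=w_{xx}+c(t,x)w$ on $\mathcal C=(-\infty,0]\times S^1$, where $c$ is continuous and $c\le\Lambda<(N+1)^2$. If $w(0,\cdot)$ is orthogonal to $E_N$, then $w(0,\cdot)=0$.
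\end{lemma}

\begin{proof}
Suppose not. Then $w(0,\cdot)$ alternates in sign at points $x_1,\dots,x_r$, where $r=2N+2$. Let $O_i$ be the component of $\{w\ne0\}$ in $\mathcal C$ that contains $(0,x_i)$, let $O_i(t)$ be its section at time $t$, and put $m_i(t)=\int_{O_i(t)}w^2dx$. Since $w$ vanishes on the relative boundary of $O_i$, the function $w^2\mathbf 1_{O_i}$ is $C^1$, and
\begin{equation}\label{energy}
\dot m_i\le 2\Lambda m_i-2\int_{O_i(t)}w_x^2\,dx .
\end{equation}
Hence $m_i(t)\ge e^{2\Lambda t}m_i(0)>0$ for $t\le0$, so each $O_i$ meets every time level.

The sets $O_i$ are distinct. Otherwise two of the points $(0,x_i)$ are joined by an arc on which $w$ has a fixed sign. Each of the two boundary arcs between them contains a point $(0,x_l)$ of the opposite sign, and the components of these two points both reach arbitrarily negative times. This contradicts the Jordan curve theorem in the punctured disc $\mathcal C$.

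So $\sum_i|O_i(t)|\le2\pi$. By \eqref{energy}, the Poincar\'e inequality and convexity,
\[
\frac{d}{dt}\sum_{i=1}^r\log m_i\le 2\sum_{i=1}^r\Big(\Lambda-\frac{\pi^2}{|O_i(t)|^2}\Big)\le 2r\big(\Lambda-(N+1)^2\big)<0 .
\]
Thus $\sum_i\log m_i(t)\to+\infty$ as $t\to-\infty$, which is impossible since $w$ is bounded.
\end{proof}

\subsection{Boxes}

Throughout the construction we fix $N\ge1$ and $\Lambda>\mu:=N^2$, and $E$ stands for either $E_N$ or $E_N^e$. Let $\pi_E$ be the orthogonal projection onto $E$ and $\Delta=\partial_x^2$. For $u\in E$ write $u=\bar u+\tilde u$, where $\bar u\in\RR$ is the mean, and let $\|u\|$ be the sum of the moduli of the complex Fourier coefficients. Then $\max|u|\le\|u\|$ and
\begin{equation}\label{heat}
e^{-\mu t}\|\tilde u\|\le\|e^{t\Delta}\tilde u\|\le e^{-t}\|\tilde u\|\qquad(t\ge0).
\end{equation}
Unless called open, an \emph{interval} is compact and has nonempty interior. We write $I<I'$ if $\max I<\min I'$. For $0<\theta\le1$ define the \emph{box}
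\[
I[\theta]=\{u\in E:\ \|\tilde u\|<\theta\dist(\bar u,\RR\setminus I)\}.
\]
It is open in $E$ and increases with $I$ and $\theta$. Its elements take their values in the interior of $I$.

\section{Basic properties of flat solutions}

In this section $f$ is smooth, $f_y$ is bounded, and $\bar f(t,y)$ denotes the mean of $f(t,\cdot,y)$.

\begin{definition}
A solution $u:[t_1,t_2]\to E$ of \eqref{eq2} is \emph{flat} if there are $\varepsilon>0$ and continuous functions $\alpha:[t_1,t_2]\to\RR$ and $\beta:[t_1,t_2]\to E$ such that
\[
f(t,\cdot,y)=\alpha(t)y+\beta(t)\quad\text{whenever}\quad \min u(t)-\varepsilon\le y\le\max u(t)+\varepsilon .
\]
\end{definition}

A concatenation of flat solutions is flat. Flat solutions solve the ordinary differential equation $\dot u=\Delta u+\pi_Ef(t,\cdot,u)$ in $E$, so they are determined by their value at any one time.

\begin{lemma}\label{flat}
Let $u$ be a flat solution on $[t_1,t_2]$.
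\begin{itemize}
\item[\rm(a)] Every $v\in E$ close to $u(t_2)$ is the final value of a flat solution on $[t_1,t_2]$, which tends uniformly to $u$ as $v\to u(t_2)$.
\item[\rm(b)] The mean $\bar u$ solves the scalar equation
\begin{equation}\label{mean}
\dot\xi=\bar f(t,\xi).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Solutions of the linear equation $\dot v=\Delta v+\alpha v+\beta$ in $E$ that stay within $\varepsilon/2$ of $u$ are flat solutions of \eqref{eq2}. This gives (a). Taking means gives (b), since $\bar u(t)$ lies in the range of $u(t)$.
\end{proof}

\begin{lemma}\label{move}
Let $I_1<\dots<I_m$ and $I_1'<\dots<I_m'$ be intervals in an open interval $O$. There is $V\in C_c^\infty((0,1)\times O)$ such that, for every $\tau>0$, the equation
\[
u_t=u_{xx}+\tau^{-1}V(t/\tau,u),\qquad 0\le t\le\tau,
\]
has the following properties.
\begin{itemize}
\item[\rm(a)] Every solution starting in $I_i[1]$ is flat, takes its values in the convex hull of $I_i\cup I_i'$, and ends in $I_i'[1]$. Its mean is transformed by the increasing affine bijection $I_i\to I_i'$.
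\item[\rm(b)] For $0<\theta\le1$, every point of $I_i'[e^{-\mu\tau}\theta]$ is reached from $I_i[\theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth $\psi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For each $s$ the intervals $I_i(s)=(1-\psi(s))I_i+\psi(s)I_i'$ are disjoint. Let $c_i(s)$ and $r_i(s)$ be their centers and radii. Using cut-off functions, choose $V$ with
\[
V(s,y)=\dot c_i(s)+\frac{\dot r_i(s)}{r_i(s)}\,(y-c_i(s))\qquad\text{for }y\in I_i(s).
\]
In $I_i(s)$ the substitution $u=c_i(t/\tau)+r_i(t/\tau)z$ gives $z_t=z_{xx}$. Moreover $u\in I_i(s)[\theta]$ if and only if $\|\tilde z\|<\theta(1-|\bar z|)$. Both claims now follow from \eqref{heat}.
\end{proof}

We call this nonlinearity, or a time translate of it, the \emph{move} $(I_1,\dots,I_m)\mapsto(I_1',\dots,I_m')$ \emph{in $O$} of duration $\tau$. Each of its $C^r$ norms tends to $0$ as $\tau\to\infty$. If $f$ vanishes for $y\in I$ during a time interval of length $\tau$, we say that $I$ is \emph{at rest}. In that case (a) and (b) hold with $I'=I$.

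\section{The periodic approximations}

\subsection{Relays}

Fix points $a_j,b_j$ and intervals $G_j,P_j,S_j,Q_j,D_j,F_j$ $(j\ge0)$ with
\[
0<a_0<G_0<P_0<S_0<Q_0<b_0<D_0<F_0<a_1<G_1<\cdots,\qquad a_j\to1 .
\]
In each of these intervals $I$ fix subintervals $I^1<I^2<I^3$. Fix also $\lambda\in(\mu,\Lambda)$ and numbers $\varepsilon_j>0$ with $\sum_j\varepsilon_j\le\Lambda-\lambda$. Finally, choose an interval $J$ and a closed ball $B=\{w\in E:\bar w=0,\ \|w\|\le\delta\}$, $\delta>0$, such that $J+B\subset P_0^1[e^{-\lambda}]$.

When the level $j$ is fixed we omit the index, and a prime refers to level $j+1$. Consider the following three moves in $(a,a')$:
\[
\begin{array}{ll}
\text{\emph{export}:}& (P,S,Q)\mapsto(P,D,F),\\
\text{\emph{import}:}& (P,S,D,F)\mapsto(P,S^1,S^2,Q),\\
\text{\emph{takeover}:}& (S,Q,D,F)\mapsto(G,P,S,Q).
\end{array}
\]
They depend only on the intervals. So we can choose $T=T_j$ once and for all such that, with duration $T$, each of them has $C^{j+1}$ norm at most $\varepsilon_j$. Put $\kappa=e^{-\mu T}$.

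Let $q>2T$. The time interval $[kq,kq+T]$ is called \emph{slot $k$}. A solution \emph{enters} slot $k$ at the point $(-1)^ku(kq)$ and \emph{leaves} it at the point $(-1)^ku(kq+T)$. The region of the $(t,y)$-plane reserved for later changes of $f$ is
\[
W=\{|y|\ge b\}\ \cup\ \bigcup_{k\in\ZZ}\,[kq,kq+T]\times\{(-1)^ky\ge a\}.
\]
A \emph{path} from slot $k$ to slot $m>k$ is a flat solution on $[kq+T,mq]$ such that $|u|<b$ throughout and $(-1)^iu<a$ during each slot $i$ with $k<i<m$. Its \emph{length} is $m-k$. A path remains a flat solution if we add to $f$ a smooth function that vanishes outside $W$.

The numbers $q_0$ and $t_*$ will be fixed at level $0$. We set $t_\ell=t_*+\ell q_0$ for $\ell\in\ZZ$.

\begin{definition}
A \emph{relay of level $j$} consists of a smooth function $f$, a power of three $q>2T$ with $q\ge q_0$, a number $\theta\in(0,1]$, and compact sets $J_\ell\subset J$ with $J_{\ell+q/q_0}=J_\ell$, such that the following hold for all $k,\ell\in\ZZ$.
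\begin{itemize}
\item[(A0)] $f(t,\cdot,y)\in E$, $\ f=0$ on $W$, and $f(t+q,x,-y)=-f(t,x,y)$.
\item[(A1)] Every solution leaving slot $k$ in $G[1]$ is a path to slot $k+1$. Every solution leaving slot $k$ in $S[1]$ is a path to slot $k+2$. Both kinds enter their final slot in $S[1]$.
\item[(A2)] For $0<\vartheta\le\theta$ and $v\in Q[\vartheta]$, some path leaves slot $k$ in $Q[\kappa\vartheta/2]$ and enters slot $k+2$ at $v$.
\item[(A3)] For $v\in P[\theta]$, some path leaves slot $k$ in $P[\kappa\theta]$ and enters slot $k+1$ at $v$. These paths are called \emph{trunks}.
\item[(A4)] For $v\in J_\ell+B$, some path $u$ of length at most $3$ leaves its first slot in $P[\kappa\theta]$, satisfies $(-1)^\ell u(t_\ell)=v$, and enters its last slot in $S[1]$.
\end{itemize}
\end{definition}

In the language of the introduction, the source travels through $P$, and (A4) is the emission of a ball. The interval $Q$ is where the source regains its instability. Emitted solutions are collected in $S$ and carried across the source by $G$, while $D$ and $F$ connect one level to the next.

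By (A0), $f$ is $2q$-periodic and $u\mapsto-u(\cdot-q)$ maps paths to paths. Since $q/q_0$ is odd, this map respects (A1)--(A4). We refer to it as \emph{symmetry}.

\subsection{The relay of level zero}

\begin{lemma}\label{level0}
There is a relay of level $0$ such that $f$ is independent of $x$, $f_y\le\lambda$, and $J_\ell=J$ for all $\ell$.
\end{lemma}

\begin{proof}
Choose $\tau_0$ so large that the move
\begin{equation}\label{move0}
(-Q,-S,G,P^1,P^2,S,Q)\mapsto(-Q,-S^3,-S^2,-S^1,-P,S,Q)
\end{equation}
in $(-b,b)$ of duration $\tau_0$ has $y$-derivative at most $\lambda$. Put $\theta=e^{-\lambda-\mu\tau_0}$. Take a power of three $q>2T$ so large that $t_*:=q-\tau_0$ satisfies
\[
\rho:=e^{\lambda-(\lambda-\mu)(t_*-T)}\le\tfrac12\kappa e^{-\mu\tau_0}.
\]
Let $f=0$ for $t\in[0,T]$, and let $f$ be the move \eqref{move0} for $t\in[t_*,q]$. For $t\in[T,t_*]$ put
\[
f=\lambda\psi(t)\sum_{I\in\{-Q,P,Q\}}\chi_I(y)(y-c_I).
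\]
Here $\psi\in C_c^\infty(T,t_*)$, $0\le\psi\le1$ and $\int_T^{t_*}(1-\psi)\le1$. The point $c_I$ is the center of $I$, and $\chi_I$ is a cut-off function equal to $1$ on $I$ and nonincreasing in $|y-c_I|$. The supports of the $\chi_I$ are disjoint, lie in $(-b,b)$, and avoid $G$ and $\pm S$. Extend $f$ by the identity in (A0). Then (A0) holds and $f_y\le\lambda$.

During $[T,t_*]$ the intervals $G$ and $\pm S$ are at rest, so (A1) follows from \eqref{move0} and symmetry.

Let $I\in\{-Q,P,Q\}$, $\vartheta\le e^{-\lambda}$ and $v\in I[\vartheta]$. For $T\le t\le t_*$ put
\[
u(t)=c_I+\exp\Big(-\lambda\int_t^{t_*}\psi\Big)\,e^{-(t_*-t)\Delta}(v-c_I).
\]
Then $|\bar u(t)-c_I|\le|\bar v-c_I|$ and $\|\tilde u(t)\|\le e^{\lambda-(\lambda-\mu)(t_*-t)}\|\tilde v\|$. So $u$ stays in $I[1]$, is a flat solution, and starts in $I[\rho\vartheta]$. Combine this with Lemma \ref{move}(b). For $\vartheta\le\theta$, every point of $Q[\vartheta]$, $-Q[\vartheta]$ or $-P[\vartheta]$ at time $q$ is then reached from $Q[\kappa\vartheta/2]$, $-Q[\kappa\vartheta/2]$ or $P[\kappa\vartheta/2]$, respectively, at time $T$. This gives (A3). Using it twice, with a rest during the slot in between, gives (A2).

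Finally, a point of $J+B\subset P^1[e^{-\lambda}]$ at time $t_*$ is reached from $P[\rho e^{-\lambda}]\subset P[\kappa\theta]$ at time $T$, and \eqref{move0} takes it to $-S^1[1]$. This gives (A4).
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
Let $(f,q,\theta,(J_\ell))$ be a relay of level $j$. Let $\ell_*\in\ZZ$, and let $U\subset E$ be an open set that meets $J_{\ell_*}+B$. Then there is a relay $(f',q',\theta',(J'_\ell))$ of level $j+1$, with $q'=nq$ and $n\ge2^{j+2}$, such that:
\begin{itemize}
\item[\rm(i)] $f'-f$ vanishes outside $W$, and $\|f'-f\|_{C^{j+1}}\le\varepsilon_j$;
\item[\rm(ii)] $J'_\ell\subset J_\ell$ and $|J_\ell\setminus J'_\ell|\le2^{-j-2}|J|$ for all $\ell$;
\item[\rm(iii)] every trunk of level $j+1$ contains at least $(1-2^{-j-2})n$ consecutive trunks of level $j$;
\item[\rm(iv)] there is $\ell'\equiv\ell_*\pmod{q/q_0}$ such that every trunk $u$ of level $j+1$ starting from slot $k$ satisfies $(-1)^\ell u(t_\ell)\in U$ for $\ell=\ell'+kq'/q_0$.
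\end{itemize}
\end{proposition}

\begin{proof}
Slots and paths are those of level $j$, unless they are called \emph{new}.

\smallskip
\emph{Step 1: a path through $U$.} By (A4) there is a path $e$ of length at most $3$ from $P[\kappa\theta]$ with $(-1)^{\ell_*}e(t_{\ell_*})\in U$. It enters its last slot at some point $e_*\in S[1]$. We claim that every sufficiently small $\gamma>0$ has the following properties.
\begin{itemize}
\item[(a)] Every $v\in E$ with $\|v-e_*\|\le\gamma$ lies in $S[1]$. For each $m\in\ZZ$, some path $u$ of length at most $3$ from $P[\kappa\theta]$ enters slot $m$ at $v$ and satisfies $(-1)^\ell u(t_\ell)\in U$. Here $\ell\equiv\ell_*\pmod{q/q_0}$ depends only on $m$.
\item[(b)] Every path that leaves slot $k$ in $S[1]$ enters slot $k+2$ at a point with mean at least $\bar e_*+\gamma$.
\item[(c)] $2\gamma\exp(3q\sup|f_y|)\le2^{-j-2}|J|$.
\end{itemize}
Property (c) is clear, and (a) follows from Lemma \ref{flat}(a) and symmetry.

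For (b) we may assume that $k=0$ and, after applying the symmetry to $e$, that $e$ ends in slot $2$. Let $\zeta$ be the solution of \eqref{mean} with $\zeta(T)=\min S$. The means of the paths in (b) lie above $\zeta$, and $\zeta$ is a limit of them; in particular $\zeta(q+T)\ge-a$. If $e$ starts from slot $1$, then $\bar e(q+T)<-a\le\zeta(q+T)$. Otherwise $\bar e(T)\in P$ or $\bar e(T)<a$, so that $\bar e(T)<\zeta(T)$. Since solutions of \eqref{mean} do not cross, $\bar e_*<\zeta(2q)$ in both cases. This proves (b).

Fix such a $\gamma$. A point $v\in S[1]$ is \emph{outer} if $\bar v\ge\bar e_*+\gamma$, and \emph{inner} if $\bar v\le\bar e_*-\gamma$.

\smallskip
\emph{Step 2: sorting.} We now design an operation that follows an export and separates the solutions near $e$ from the inner and outer ones. Let $c$ be the image of $\bar e_*$ under the increasing affine bijection $S\to D$. Put $\eta=\gamma|D|/(3|S|)$ and
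\[
D^-=[\min D,\,c-2\eta],\qquad D^*=[c-\eta,\,c+\eta],\qquad D^+=[c+2\eta,\,\max D].
\]
By (a), $[c-3\eta,c+3\eta]$ lies in the interior of $D$. The export takes outer and inner points to points of $D[1]$ whose mean $\xi$ satisfies $\xi\ge c+3\eta$ and $\xi\le c-3\eta$, respectively. For such $\xi$ we have $\dist(\xi,\RR\setminus D^\pm)\ge\eta\dist(\xi,\RR\setminus D)$. The export takes the points $e_*+s$, $|s|\le\gamma/3$, to points $\xi+w_0$, where $\xi$ ranges over $D^*$ and $w_0$ is fixed, with $\bar w_0=0$ and $\|w_0\|<1$.

Measure time from the end of the export, and put $w(t)=e^{t\Delta}w_0$. First we leave $D$ at rest for a time $\tau$ with $e^{-\tau}\le\eta/4$. By \eqref{heat}, the outer points are then in $D^+[1]$ and the inner points are in $D^-[1]$. For $t\in[\tau,\tau+1]$ we use the nonlinearity
\begin{equation}\label{kick}
-\dot\psi(t-\tau)\,\chi(y)\,w(t,x).
\end{equation}
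Here $\psi$ is as in the proof of Lemma \ref{move}, and $\chi$ is smooth, equal to $1$ for $|y-c|\le3\eta/2$ and to $0$ for $|y-c|\ge2\eta$. Fix $\tau$ so large that \eqref{kick} has $C^{j+1}$ norm at most $\varepsilon_j$.

The term \eqref{kick} leaves $D^\pm$ and $F$ at rest. The functions $\xi+(1-\psi(t-\tau))w(t)$, $\xi\in D^*$, are flat solutions for it, and they end at the constants $\xi$. By Lemma \ref{flat}(a) and the compactness of $D^*$, there is $\theta_1\in(0,\theta]$ with the following property:
\begin{itemize}
\item[(d)] every point of $D^*[\theta_1]$ at time $\tau+1$ is reached by a flat solution with values in $(a,a')$ that begins the export within distance $\gamma$ of $e_*$.
\end{itemize}
The \emph{sorting} consists of the rest, the term \eqref{kick}, and finally the move
\begin{equation}\label{sortmove}
(D^-,D^*,D^+,F)\mapsto(D,P',S',Q')\quad\text{in }(b,b').
\end{equation}
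Only the duration of this last move is still free.

\smallskip
\emph{Step 3: definition of $f'$.} Let $0<M<R$ be even integers, and let $n$ be a large power of three. For $y>0$ define $h(t,x,y)$ to be $2nq$-periodic in $t$, according to the following schedule:
\[
\begin{array}{ll}
\text{slot }-M & \text{export},\\
{[-Mq+T,\,0]} & \text{sorting},\\
{[0,\,T']} & h=0,\\
{[T',\,Mq]} & (D,G',P',S',Q')\mapsto(D^1,D^2,F,S',Q')\ \text{ in }(b,b'),\\
\text{slot }M & \text{import},\\
{[Mq+T,\,Rq]} & (S',Q')\mapsto(D,F)\ \text{ in }(b,b'),\\
\text{slot }R & \text{takeover},\\
{[Rq+T,\,(2n-M)q]}\quad & h=0.
\end{array}
\]
Put $q'=nq$, extend $h$ by $h(t+q',x,-y)=-h(t,x,y)$, and let $f'=f+h$. On the side $y<0$, the export, import and takeover thus occur in slots $n-M$, $n+M$ and $n+R$, modulo $2n$.

The integers are chosen in the following order. First take $M$ so large that $Mq>\max\{T',T+\tau+1\}$ and that \eqref{sortmove} and the move on $[T',Mq]$ have $C^{j+1}$ norm at most $\varepsilon_j$. Set
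\[
\theta'=e^{-\mu Mq}\theta_1 .
\]
Next take $R$ so large that the move on $[Mq+T,Rq]$ satisfies the same bound, and
\begin{equation}\label{chooseR}
e^{\mu Mq}\,2^{-(R-M)/2}\,\theta\le\theta'.
\end{equation}
Finally take $n$ so large that
\begin{equation}\label{choosen}
R+M+4\le2^{-j-2}n,\qquad e^{\mu(R+M)q}\,2^{-(2n-M-R)/2}\le\tfrac12 .
\end{equation}

The pieces of $h$ have disjoint supports contained in $W$, where $f=0$. Hence (i) holds, each piece acts exactly as described above, and all paths of $f$ are flat solutions for $f'$. Moreover $q'>2T'$, and both $f$ and $h$ vanish on $W'$. As $n$ is odd, $f'$ satisfies (A0).

To define $J'_\ell$, let $\xi_0\in J_\ell$ and let $\xi$ solve \eqref{mean}, for the old $f$, with $\xi(t_\ell)=(-1)^\ell\xi_0$. We delete $\xi_0$ from $J_\ell$ if, for some $i\in\ZZ$,
\begin{equation}\label{delete}
s:=(in-M)q\in[t_\ell,t_\ell+3q]\quad\text{and}\quad|(-1)^i\xi(s)-\bar e_*|<\gamma .
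\end{equation}
For each $\ell$ at most one $i$ is relevant. So at most one open interval is deleted, and (c) gives (ii). By symmetry $J'_{\ell+q'/q_0}=J'_\ell$.

\smallskip
\emph{Step 4: continuation into the past.} We claim:
\begin{itemize}
\item[(B)] \emph{Let $R\le k<R+n$ and $v\in P[\kappa\theta]$. There is a flat solution for $f'$ that starts in $P'[\kappa'\theta']$ at time $T'$, contains $k-R$ consecutive trunks, and leaves slot $k$ at $v$.}
\end{itemize}
None of the slots $R+1,\dots,k$ contains a takeover. In each of them the interval $\pm P$ is at rest, or is mapped onto itself by an export or an import. So a point of $P[\kappa\theta]$ at the end of such a slot is reached from $P[\theta]$ at its beginning, and by (A3) the latter point is the end of a trunk. In this way we go back to a point of $P[\kappa\theta]$ at the end of slot $R$. By the takeover, it is reached from $Q[\theta]$ at time $Rq$.

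The interval $Q$ is at rest in the even slots strictly between $M$ and $R$. Applying (A2) $(R-M)/2$ times, we go back to $Q[\kappa2^{-(R-M)/2}\theta]$ at the end of slot $M$. The import leads back to $F[2^{-(R-M)/2}\theta]$ at time $Mq$. The move on $[T',Mq]$ then leads back to
\[
P'\big[e^{\mu(Mq-T')}2^{-(R-M)/2}\theta\big]\subset P'[\kappa'\theta'],
\]
where we used \eqref{chooseR}. This proves (B).

\smallskip
\emph{Step 5: continuation into the future.} Let $k$ be even, and consider the solution for $f'$ that enters slot $k$ at a point $v\in S[1]$. We claim:
\begin{itemize}
\item[(F1)] \emph{If $R<k<2n-M$, or if $k=2n-M$ and $v$ is outer, the solution is flat up to time $2q'$ and is then in $S'[1]$.}
\item[(F2)] \emph{If $-M<k\le R$, or if $k=-M$ and $v$ is inner, the solution is flat up to time $q'$ and is then in $-S'[1]$.}
\end{itemize}
In (F1), $S$ is at rest in the even slots strictly between $R$ and $2n-M$. By (A1) and (b), the solution enters slot $2n-M$ at an outer point. The export and the sorting take it to $D^+[1]$ and then to $S'[1]$.

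In (F2), an inner point at slot $-M$ passes through $D[1]$, $D^-[1]$, $D[1]$ and $D^1[1]$, and the import puts it in $S^2[1]$. In the even slots strictly between $-M$ and $R$, the interval $S$ is at rest or is mapped into itself by the import. So by (A1) the solution enters slot $R$ in $S[1]$ in all cases. It leaves that slot in $G[1]$, and enters slot $R+1$ in $S[1]$, now on the side $y<0$. Since $R-n<R+1<n-M$, (F1) and the symmetry of $f'$ complete the proof of (F2).

\smallskip
\emph{Step 6: the axioms at level $j+1$.} By symmetry it suffices to consider solutions starting from the new slot $0$. All the solutions below are flat and satisfy $|u|<b'$. They satisfy $|u|<a'$ from time $Rq$ until the sorting that takes them to their final box, and this period contains every new slot that they pass over. So they are paths of level $j+1$.

(A1). A solution in $G'[1]$ at time $T'$ passes through $D^2[1]$, leaves slot $M$ in $S[1]$, and enters slot $M+2$ in $S[1]$. Then (F2) applies. A solution in $S'[1]$ at time $T'$ is in $D[1]$ at time $Rq$, leaves slot $R$ in $S[1]$, and enters slot $R+2$ in $S[1]$. Then (F1) applies.

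(A2). Let $\vartheta\le\theta'$ and $r=(2n-M-R)/2$. Through the sorting and the export, a point of $Q'[\vartheta]$ at time $2q'$ is reached from $Q[e^{\mu Mq}\vartheta]$ at time $(2n-M)q$. Note that $e^{\mu Mq}\vartheta\le\theta$. Applying (A2) at level $j$ a total of $r$ times, and then the takeover, we go back to $F[2^{-r}e^{\mu Mq}\vartheta]$ at time $Rq$. From there we go back to $Q'[\kappa'e^{\mu(R+M)q}2^{-r}\vartheta]$ at time $T'$. By \eqref{choosen}, this box lies in $Q'[\kappa'\vartheta/2]$.

(A3), (iii) and (iv). By \eqref{sortmove}, (d) and symmetry, a point of $-P'[\theta']$ at time $q'$ is reached by a flat solution that enters slot $n-M$ within distance $\gamma$ of $e_*$. By (a), this solution extends backward through $U$ to a point of $P[\kappa\theta]$ at the end of some slot $k\in[n-M-3,n-M-1]$. Now (B) gives (A3). A flat solution is determined by its final value, so every new trunk is of this form. This proves (iv). Since $k-R\ge n-M-R-3$, (iii) follows from \eqref{choosen}.

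(A4). Let $v\in J'_\ell+B$, and take the path given by (A4) at level $j$, going from slot $k$ to slot $m$. By the symmetry of $f'$ we may assume that $R\le k<R+n$, so that $R<m\le R+n+2$. By (B) the path extends backward to $P'[\kappa'\theta']$ at time $T'$. If $m$ is even, (F1) extends it forward to the new slot $2$. If $m$ is odd, we use (F1) and (F2) on the side $y<0$:
\begin{itemize}
\item if $m<n-M$, the solution arrives at the new slot $1$;
\item if $m=n-M$, it enters slot $m$ at an outer or an inner point, by \eqref{delete} and Lemma \ref{flat}(b), and so it arrives at the new slot $1$ or $2$;
\item if $n-M<m\le n+R$, it arrives at the new slot $2$;
\item if $m=n+R+2$, it arrives at the new slot $3$.
\end{itemize}
In each case it enters that new slot in $S'[1]$. The proof is complete.
\end{proof}

\section{The size of $\omega$-limit sets}

We now state the main theorems. Their proofs follow in three subsections.

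\begin{theorem}\label{thm-main}
Let $N\ge1$, $\Lambda>N^2$ and $\varepsilon>0$. There are a smooth limit periodic function $f(t,x,u)$ with $f_u\le\Lambda$ and $|f_x|\le\varepsilon$, and a bounded solution of \eqref{eq2} with initial value $u_0$, such that $\Omega=\omega(u_0,f)$ has the following properties.
\begin{itemize}
\item[\rm(i)] $(u_0,f)\in\Omega\subset E_N\times H(f)$, and $\Omega$ is the support of an ergodic invariant probability measure.
\item[\rm(ii)] For every $g\in H(f)$, the fibre $\Omega_g$ contains the image, under a diffeomorphism of $E_N\cong\RR\times\RR^{2N}$, of the product of a compact set of positive Lebesgue measure with a closed ball.
\item[\rm(iii)] Every fibre has positive Lebesgue measure in $E_N$, and no fibre admits a continuous injection into $\RR^{2N}$. In particular, $\Omega$ does not embed residually into $\RR^{2N}\times H(f)$.
\end{itemize}
\end{theorem}

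\begin{theorem}\label{thm-upper}
Let $N\ge0$, and suppose that $f_u\le\Lambda<(N+1)^2$ in \eqref{eq2}. Then the projection onto $E_N$ embeds every compact invariant set into $\RR^{2N+1}\times H(f)$.
\end{theorem}

\begin{theorem}\label{thm-neumann}
Theorems \ref{thm-main} and \ref{thm-upper} hold for the problem
\[
u_t=u_{xx}+f(t,x,u),\quad 0<x<\pi,\qquad u_x(t,0)=u_x(t,\pi)=0,
\]
with $E_N$, $\RR^{2N}$ and $\RR^{2N+1}$ replaced by $E_N^e$, $\RR^N$ and $\RR^{N+1}$. In the example, the minimal subsets of $\Omega$ are exactly $\{1\}\times H(f)$ and $\{-1\}\times H(f)$.
\end{theorem}

\begin{remark}
If $\sup f_u<1$, all compact invariant sets embed into $\RR\times H(f)$. The case $N=1$ of Theorem \ref{thm-main} shows that the planar theorems of \cite{Te,Sl} fail as soon as $f_u$ is allowed to exceed $1$. It also shows that every fibre of $\Omega$ contains two points whose difference has a multiple zero, since $u\mapsto(u(0),u_x(0))$ is not injective on it. So the constancy of the zero number, on which the embedding theorems rest, fails over every point of the hull.
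\end{remark}

\begin{remark}
The construction attaches each operation of level $j+1$ to a definite slot of level $j$, and so it needs commensurable periods. We do not know whether the conclusion of Theorem \ref{thm-main} can hold for a quasi-periodic $f$.
\end{remark}

\subsection{Proof of Theorem \ref{thm-main}}

We argue for both choices of $E$ at once, and we choose the $\varepsilon_j$ so that also $\sum_j\varepsilon_j\le\varepsilon$.

\smallskip
\emph{The equation.} Fix a countable base of the topology of $E$. Consider the triples $(i,r,U)$ with $i\ge0$, $r\in\ZZ$ and $U$ in this base. List them in a sequence in which each triple occurs infinitely often and the $j$-th triple has $i\le j$. Starting from Lemma \ref{level0}, we construct relays $(f_j,q_j,\theta_j,(J^j_\ell))$ as follows. Let $(i,r,U)$ be the $j$-th triple. If $U$ meets $J^j_{\ell_*}+B$ for some $\ell_*\equiv r\pmod{q_i/q_0}$, apply Proposition \ref{step} with such an $\ell_*$ and with $U$. Otherwise apply it with $\ell_*=0$ and the open set $E$. This is always possible, since $|J^j_\ell|\ge|J|/2$ by Proposition \ref{step}(ii).

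The $f_j$ converge with all derivatives to a limit periodic function $f$ with $f_y\le\Lambda$ and $|f_x|\le\varepsilon$. As $W_{j+1}\subset W_j$, the difference $f-f_j$ vanishes outside $W_j$. Hence the trunks of all levels are flat solutions for $f$.

Let $Y=\varprojlim\RR/2q_j\ZZ$, with points $\sigma=(\sigma_j)$, and let $\iota:\RR\to Y$ be the natural homomorphism. The flow $\sigma\cdot t=\sigma+\iota(t)$ is minimal. The map $\sigma\mapsto f^\sigma=\lim_jf_j\cdot\sigma_j$ is a flow homomorphism of $Y$ onto $H(f)$. The equations
\[
\dot u=\Delta u+\pi_Ef^\sigma(t,\cdot,u)
\]
define a skew-product flow $\Phi^t$ on $E\times Y$, which acts on the fibres by diffeomorphisms of $E$. The set
\[
Z=\{(u,\sigma)\in E\times Y:\ \max|u|\le1,\ f^\sigma(0,\cdot,u(\cdot))\in E\}
\]
is compact, and orbit segments of $\Phi$ that lie in $Z$ are solutions of the parabolic equation. Every trunk $u$ gives such a segment $t\mapsto(u(t),\iota(t))$.

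\smallskip
\emph{The measure.} Let $\Gamma_j\subset Z$ be the closure of the set of initial points of the segments given by the trunks of level $j$. Put
\[
Z_j=\bigcup_{0\le t\le q_j-T_j}\Phi^t(\Gamma_j),
\]
which is a compact subset of $Z$. By Proposition \ref{step}(iii), a trunk of level $i\ge j$ contains at least $q_i/(2q_j)$ trunks of level $j$, each of duration at least $q_j/2$. So it spends at least a quarter of its time in $Z_j$.

Choose one trunk of each level, and let $\nu_\infty$ be a weak limit point of the normalized time averages along them. This is a $\Phi$-invariant probability measure with support in $Z$, and $\nu_\infty(Z_j)\ge1/4$ for all $j$. Hence $\nu_\infty(\limsup_jZ_j)\ge1/4$. By the ergodic decomposition, some ergodic measure $\nu$ with support in $Z$ gives positive mass to $\limsup_jZ_j$. Put $\hat\Omega=\supp\nu$. Since $\hat\Omega$ is invariant,
\begin{equation}\label{meets}
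\hat\Omega\cap\Gamma_j\ne\emptyset\quad\text{for infinitely many }j.
\end{equation}

\smallskip
\emph{The fibres.} Let $\sigma\in Y$ with $\sigma_0\equiv t_*\pmod{2q_0}$. There are even integers $\ell_j$ with $\sigma_j\equiv t_{\ell_j}\pmod{2q_j}$, and $\ell_{j+1}\equiv\ell_j\pmod{2q_j/q_0}$. By the periodicity of $J^j_\ell$ in $\ell$ and Proposition \ref{step}(ii), the compact sets $J^j_{\ell_j}$ decrease, and their intersection $J_\sigma$ has measure at least $|J|/2$. We claim that
\begin{equation}\label{fibre}
(J_\sigma+B)\times\{\sigma\}\subset\hat\Omega .
\end{equation}

Let $v\in J_\sigma+B$, let $U$ be a basic neighborhood of $v$, and let $i\ge0$. The triple $(i,\ell_i,U)$ occurs at some step $j\ge i$. At that step $U$ meets $J^j_{\ell_j}+B$, and $\ell_j\equiv\ell_i\pmod{q_i/q_0}$. So Proposition \ref{step} was applied with $U$ and with some $\ell_*\equiv\ell_i\pmod{q_i/q_0}$.

Every trunk $u$ of level at least $j+2$ contains two consecutive trunks of level $j+1$. Since $q_{j+1}/q_0$ is odd, for one of these the index $\ell$ in Proposition \ref{step}(iv) is even. For this index we have $u(t_\ell)\in U$. Since $q_i/q_0$ is odd, we also have $\ell\equiv\ell_i\pmod{2q_i/q_0}$, that is, $t_\ell\equiv\sigma_i\pmod{2q_i}$. Therefore the segment of every such trunk meets the closed set
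\[
\overline U\times\{\sigma'\in Y:\sigma'_i=\sigma_i\}.
\]
By continuity, so does the orbit of each point of $\Gamma_m$, $m\ge j+2$. By \eqref{meets}, $\hat\Omega$ meets this set as well. As $U$ and $i$ are arbitrary and $\hat\Omega$ is closed, \eqref{fibre} follows.

Every point of $Y$ has the form $\sigma\cdot t$ with $\sigma$ as above. So every fibre of $\hat\Omega$ contains the image of some $J_\sigma+B$ under a diffeomorphism of $E$.

\smallskip
\emph{Conclusion.} By Birkhoff's ergodic theorem, $\nu$-almost every point of $\hat\Omega$ has $\omega$-limit set $\hat\Omega$. Choose such a point $(u_0,\sigma^0)$ and replace $f$ by $f^{\sigma^0}$. This changes neither the hull nor the bounds. Then $\Omega=\omega(u_0,f)$ is the image of $\hat\Omega$ under $(u,\sigma)\mapsto(u,f^\sigma)$, and it is the support of the image of $\nu$. This proves (i) and (ii), and it shows that all fibres have positive measure.

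Finally let $d=\dim E$, and suppose that $J_\sigma+B$ admits a continuous injection into $\RR^{d-1}$. Let $B^\circ$ be the relative interior of the $(d-1)$-dimensional ball $B$. By invariance of domain, the images of the sets $\xi+B^\circ$, $\xi\in J_\sigma$, are open. They are nonempty, pairwise disjoint and uncountably many, which is impossible. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thm-upper}}

Let $K$ be compact and invariant, and let $u^1,u^2\in K_g$ have the same projection onto $E_N$. Both points have backward orbits $u^1(t),u^2(t)$ in $K$. Their difference $w$ is a bounded classical solution of $w_t=w_{xx}+cw$ on $(-\infty,0]\times S^1$, where
\[
c(t,x)=\int_0^1g_u\big(t,x,su^1(t,x)+(1-s)u^2(t,x)\big)\,ds\le\Lambda .
\]
By Lemma \ref{nodal}, $u^1=u^2$. So the projection is injective on every fibre, and $\dim E_N=2N+1$.\qed

\subsection{Proof of Theorem \ref{thm-neumann}}

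Carry out the construction with $E=E_N^e$, which has dimension $N+1$. All solutions in $\Omega$ are then even trigonometric polynomials, so their restrictions to $[0,\pi]$ satisfy the Neumann conditions. This gives the analogue of Theorem \ref{thm-main}.

For the upper bound, extend the difference of two solutions and the coefficient $c$ evenly to $S^1$. An even function that is orthogonal to $E_N^e$ is orthogonal to $E_N$, so Lemma \ref{nodal} applies as before.

It remains to find the minimal sets. A trunk of level $j$ starts with values in one of the intervals $\pm P_j$ and ends with values in the other, and $P_j$ tends to $\{1\}$. By \eqref{meets}, $\Omega$ therefore contains points with $u\equiv1$ and points with $u\equiv-1$. Both constants are equilibria, since $f=0$ for $|u|\ge1$. As $H(f)$ is minimal, $\Omega$ contains the two minimal sets $\{\pm1\}\times H(f)$. By Shen and Yi \cite[Theorem 2.6]{SY1}, an $\omega$-limit set of an almost periodic scalar parabolic equation with Neumann conditions contains at most two minimal sets. So there are no others.\qed

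\end{document}
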